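\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gz}{{\mathfrak z}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bK}{{\overline K}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}

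\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title[Hausdorff spectra of analytic groups]{Hausdorff spectra of analytic groups\\ over pro-$p$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the standard Hausdorff spectrum of an infinite compact analytic group over a pro-$p$ domain $R$ contains an interval unless $R$ is finite over $\Z_p$. If $R$ has characteristic $p\geq 5$ and Krull dimension at least two, the spectrum is always the whole of $[0,1]$. The latter result is obtained by approximating power series with elements that are algebraic in one variable.
\end{abstract}
\maketitle

\section{Introduction}

Barnea and Shalev \cite{BS} showed that the Hausdorff dimensions of the closed subgroups of a $p$-adic analytic pro-$p$ group form a finite set, whereas for $\SL_2(\F_p[\![t]\!])$ with $p>2$ they make up $[0,2/3]\cup\{1\}$. Gonz\'alez-S\'anchez and Zozaya \cite{GZ} later found an interval of dimensions in every infinite compact $\F_p[\![t]\!]$-analytic group. This paper deals with analytic groups over arbitrary pro-$p$ domains. In that generality it has, to our knowledge, remained open whether the set of dimensions must even be infinite.

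A {\it pro-$p$ domain} is a complete noetherian local domain $(R,\m)$, not a field, whose residue field is finite of characteristic $p$. We write $Y^{(d)}$ for the $d$th cartesian power of a set $Y$. A $d$-dimensional formal group law $F$ over $R$ makes $\m^{(d)}$ into a pro-$p$ group $S=S(F)$, filtered by the open normal subgroups $S_j=(\m^j)^{(d)}$. These are the {\it standard groups}. Every compact $R$-analytic group $G$ of dimension $d$ contains some such $S_j$ as an open subgroup \cite[Ch.~13]{DDMS}, \cite{JK}, and this is all that we use about $G$. The {\it standard Hausdorff dimension} of a closed subgroup $H\subseteq G$ is
$$
\hdim(H)=\liminf_{j\rightarrow\infty}\frac{\log\,[H:H\cap S_j]}{\log\,[G:S_j]},
$$
and the {\it standard Hausdorff spectrum} $\hspec(G)\subseteq[0,1]$ is the set of these numbers. The formula computes a Hausdorff dimension in the metric sense \cite{Ab,BS}. Fern\'andez-Alcober, Giannelli, and Gonz\'alez-S\'anchez \cite{FGG} introduced the standard dimension, proved that it does not depend on the standard subgroup, and showed that it takes only finitely many values on $R$-analytic subgroups. Our results hold for every choice of standard subgroup.

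\begin{mainthm}\label{thmA}
Let $R$ be a pro-$p$ domain that is not finite over $\Z_p$, and let $G$ be a compact $R$-analytic group of dimension $d\geq1$. Then
$$
[0,1/d]\subseteq\hspec(G).
$$
If $G$ is soluble, then $\hspec(G)=[0,1]$.
\end{mainthm}

The excluded rings give only $p$-adic analytic groups. The case $R=\F_p[\![t]\!]$ is the one treated in \cite{GZ}. Over that ring the spectrum often has gaps: $1$ is an isolated point of it for $\SL_n$ \cite{BS} and for other classical Chevalley groups \cite{GZ}. Our main result is that, in characteristic at least five, no group over a ring of higher dimension has a gap.

\begin{mainthm}\label{thmB}
Let $R$ be a pro-$p$ domain such that
\begin{itemize}
\item[\rm (i)] $R$ has characteristic $p\geq5$;
\item[\rm (ii)] $R$ has Krull dimension at least two.
\end{itemize}
Then $\hspec(G)=[0,1]$ for every infinite compact $R$-analytic group $G$.
\end{mainthm}

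\noindent The ring need not be regular or normal, and the group need not be linear, algebraic, or finitely generated.

In the other characteristics we reach the same conclusion for groups with constant coefficients.

\begin{mainthm}\label{thmC}
Let $R$ be a pro-$p$ domain of Krull dimension at least two, and let $G$ be an infinite compact $R$-analytic group with formal group law $F$. Suppose that either
\begin{itemize}
\item[\rm (i)] $R$ has characteristic $p$ and $F$ is defined over the coefficient field of $R$, or
\item[\rm (ii)] $R=\CO[\![t_1,\dots,t_r]\!]$, with $\CO$ the ring of integers of a finite extension of $\Q_p$, and $F$ is defined over $\CO$.
\end{itemize}
Then $\hspec(G)=[0,1]$. In particular, this holds for all Chevalley groups over these rings.
\end{mainthm}

For Theorem \ref{thmA} we show that a subgroup cut out by power series is smooth at the identity, so that it has dimension at least $1/d$ once it is infinite. We apply this to a maximal abelian subgroup, inside which all smaller dimensions occur.

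The model for Theorems \ref{thmB} and \ref{thmC} is the ring $\F_p[\![x,y]\!]$. The closed span $A_\theta$ of the monomials $x^ay^i$ with $a>\theta i$ is stable under multiplication, and its density $1/(1+\theta)$ takes every value in $(0,1]$. If $F$ has coefficients in $\F_p$, then each $A_\theta^{(d)}$ is a subgroup. This fails for a general $F$, whose coefficients are arbitrary power series in $y$. We therefore argue by induction on $d$. A standard group that is not soluble maps to a simple algebraic group over a finite extension of $\Frac(R)$, and small points of the simply connected cover lift back with controlled loss of precision. Such an algebraic group is determined by finitely many parameters, and its isomorphism class does not change when these are altered modulo a sufficiently divisible element $c$. Having fixed $c$, we choose the variable $y$ so that $c$ divides a Weierstrass polynomial in $y$. Division with remainder then replaces the parameters by elements that are algebraic in $y$. After this the rings $A_\theta$ give a family of subgroups whose dimension varies continuously with $\theta$.

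Several ingredients have antecedents. The approximation step follows the idea of Gabber's partial algebraization theorem \cite[Exp.~V]{ILO}, which rests on work of Elkik \cite{El}. The passage to a simple quotient uses trace fields and the lifted commutator map in the manner of Pink \cite{Pink}. The outline of the proof of Theorem \ref{thmA} is that of \cite{GZ}.

We do not know whether Theorem \ref{thmB} holds for all groups in characteristics $0$, $2$, and $3$. Positive characteristic is needed in Lemma \ref{approx}, because in mixed characteristic $p$ divides no Weierstrass polynomial. The bound $p\geq5$ is needed only in Proposition \ref{quotient}.

\section{Collecting the ingredients}\label{ingredients}

Throughout, $(R,\m)$ is a pro-$p$ domain that is not finite over $\Z_p$. Its residue field is $k$, its fraction field is $K$, and its Krull dimension is $s$. Thus either $R$ has characteristic $p$ or $s\geq2$. We use freely that complete noetherian local rings are excellent \cite[7.8.3]{EGA}. In particular, the integral closure of $R$ in a finite extension of $K$ is finite over $R$ and is a pro-$p$ domain of dimension $s$.

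\subsection{Dimensions of subsets}

For a non-empty set $Y\subseteq R^{(d)}$, let $Y(j)$ be its image in $(R/\m^j)^{(d)}$ and put
$$
\delta(Y)=\liminf_{j\rightarrow\infty}\frac{\log|Y(j)|}{\ell(j)},\qquad \ell(j)=\log|R/\m^j|.
$$
For large $j$ the function $\ell(j)$ is a polynomial of degree $s$.

Call a map $f:Y\rightarrow R^{(e)}$ {\it Lipschitz} if there is a $\kappa\geq0$ such that $x\equiv x'\pmod{\m^{j+\kappa}}$ implies $f(x)\equiv f(x')\pmod{\m^j}$ for all $j$. Then $\delta(f(Y))\leq\delta(Y)$, since $\ell(j+\kappa)/\ell(j)\rightarrow1$. Power series over $R$ are Lipschitz on $\m^{(d)}$. For $0\neq c\in R$, division by $c$ is Lipschitz on $(cR)^{(d)}$ by the Artin--Rees lemma.

Let $S=S(F)$ have dimension $d$. Reduction modulo $\m^j$ is a homomorphism with kernel $S_j$, so $H(j)=HS_j/S_j$ for a subgroup $H$. Put
$$
D(S)=\{\delta(H)\ :\ H\subseteq S\text{ a closed subgroup}\}\subseteq[0,d].
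$$
Passing to an open subgroup of $H$ does not change its dimension. Hence
$$
\hspec(G)=d^{-1}D(S)
$$
whenever $d\geq1$ and $G$ is compact with some $S_j$ as an open subgroup.

For $0\neq c\in R$ we write $S[c]=(c\m)^{(d)}$. This is a closed normal subgroup of $S$, and $\delta(S[c])=d$.

\subsection{Abelian sections}

The next lemma is a relative form of the interval theorem of Klopsch, Thillaisundaram, and Zugadi-Reizabal \cite{KTZ}.

\begin{lem}\label{abelian}
Let $N\subseteq M$ be closed subgroups of $S$, with $N$ normal in $M$ and $M/N$ abelian. Then $[\delta(N),\delta(M)]\subseteq D(S)$.
\end{lem}

\begin{proof}
The $p$th power map of $F$ is $pX$ plus terms of degree at least two. It therefore sends $S_i$ into $S_{i+1}$, and into $S_{2i}$ if $R$ has characteristic $p$. So the logarithm of the exponent of $S/S_j$ is $O(j)$, and it is $O(\log j)$ in characteristic $p$. By our standing assumption on $R$, it is $o(\ell(j))$. Consequently, a closed subgroup of $M$ that is topologically generated by $N$ and finitely many further elements has the same $\delta$ as $N$.

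Let $\delta(N)<\beta<\delta(M)$, and choose $j_0$ with $\log|M(j)|\geq\beta\ell(j)$ for $j\geq j_0$. Consider the closed subgroups $H$ between $N$ and $M$ such that
$$
\log|H(j)|\geq\beta\ell(j)\quad\text{for all }j\geq j_0.
$$
By compactness, the image in $S/S_j$ of the intersection of a chain of closed subgroups is the intersection of their images. Zorn's lemma thus provides a minimal such $H$. We claim that $\delta(H)=\beta$.

Otherwise $\delta(H)>\beta$, and there is a $j_1\geq j_0$ with $\log|H(j)|\geq\beta\ell(j)+\log p$ for $j\geq j_1$. Let $H_0\subseteq H$ be topologically generated by $N$ and by finitely many elements whose images generate $H(j_1)$. Then $\delta(H_0)=\delta(N)$, so $H_0\neq H$. As $H$ is a pro-$p$ group, $H_0$ lies in a closed subgroup $H_1$ of index $p$ in $H$. We have $H_1(j)=H(j)$ for $j\leq j_1$, and $[H(j):H_1(j)]\leq p$ for all $j$. This contradicts the minimality of $H$.
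\end{proof}

Applying the lemma along the closed derived series gives the following.

\begin{cor}\label{soluble}
If $M\subseteq S$ is a soluble closed subgroup, then $[0,\delta(M)]\subseteq D(S)$.
\end{cor}

\subsection{Convergent power series}\label{calculus}

The Jacobian determinants that we meet are non-zero but are rarely units. We set up the usual calculus in a form that allows for this.

Let $C$ be any domain. Call $f\in\Frac(C)[\![X]\!]$, where $X=(X_1,\dots,X_d)$, {\it convergent over $C$} if $c'f(c''X)\in C[\![X]\!]$ for some non-zero $c',c''\in C$. A statement holds for {\it sufficiently divisible} $c$ if it holds for all non-zero multiples of some non-zero element of $C$.

\begin{lem}\label{convergent}\hfill
\begin{itemize}
\item[\rm (a)] Let $f$ be convergent with $f(0)=0$, and let $0\neq a\in C$. For sufficiently divisible $c$ we have $f(cX)\in aC[\![X]\!]$, and the terms of degree at least two in $c^{-1}f(cX)$ have coefficients in $C$.
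\item[\rm (b)] The convergent series form a ring. It is closed under substitution of convergent series without constant term, and under inversion of series with non-zero constant term.
\item[\rm (c)] A $d$-tuple of convergent series without constant term and with invertible linear part has a convergent inverse under composition.
\end{itemize}
\end{lem}

\begin{proof}
The coefficients of $f$ in degree $n$ lie in $(c'c''^{\,n})^{-1}C$. So (a) holds for all non-zero multiples $c$ of $ac'c''^{\,2}$, and (b) follows from (a). In (c) we may assume that the linear part of the tuple $f$ is the identity. By (a), $c^{-1}f(cX)$ then has coefficients in $C$ for some $c\neq0$, so it has an inverse $g$ with coefficients in $C$. The inverse of $f$ is $cg(X/c)$.
\end{proof}

Now take $C=R$. Give $K$ the topology in which the sets $z+cR$, $c\neq0$, are a basis of neighborhoods of $z$. The words {\it near} and {\it neighborhood} will always refer to this topology. The words {\it closed}, {\it compact}, and {\it continuous}, when used of subgroups and homomorphisms, continue to refer to the $\m$-adic topology.

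If $c'f(c''X)=g(X)\in R[\![X]\!]$, then $f(x)=g(x/c'')/c'$ defines a function near $0$. This is compatible with sums, products, and substitution. By Lemma \ref{convergent}(a), $f(x)$ lies in any prescribed neighborhood of $f(0)$ for $x$ near $0$. In particular, if $f(0)\neq0$ then $f$ has no zero near $0$. If $f(0)=0$, then $f$ is a Lipschitz map from some neighborhood of $0$ to $R$.

A convergent series that vanishes near $0$ is zero. Indeed, let $f\in R[\![X]\!]$ have lowest homogeneous part $f_n\neq0$, and choose $v\in R^{(d)}$ with $f_n(v)\neq0$. Then $f(tv)\neq0$ for every non-zero $t\in f_n(v)\m$. We refer to this as the {\it identity principle}.

Lemma \ref{convergent}(c) has the usual consequences. Suppose that a set $V\subseteq K^{(d)}$ is, near $0$, the zero set of convergent series $f_1,\dots,f_{d-e}$ without constant term and with independent linear parts. Choose $e$ of the coordinates, $u=(u_1,\dots,u_e)$, so that $(u,f)$ has invertible linear part, and let $\psi(Z)$ be the inverse of $(u,f)$ evaluated at $(Z,0)$. Then $u$ and $\psi$ are mutually inverse bijections between neighborhoods of $0$ in $V$ and in $K^{(e)}$. We call $(u,\psi)$ a {\it chart}. Charts exist at every $K$-point of a smooth $K$-variety. Similarly, a tuple of convergent series without constant term and with surjective linear part has a convergent right inverse. So under a smooth morphism of smooth varieties, the image of a neighborhood of a point is a neighborhood of its image.

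\subsection{Zariski closed subgroups}

A subset of $S$ is {\it Zariski closed} if it is the zero set in $\m^{(d)}$ of an ideal of $R[\![X]\!]$. Since $R[\![X]\!]$ is noetherian, such subsets satisfy the descending chain condition. For $R=\F_p[\![t]\!]$, a result like the following is due to Jaikin-Zapirain and Klopsch \cite{JK}.

\begin{prop}\label{zariski}
Let $M\subseteq S$ be a Zariski closed subgroup. There are a standard group $S'=S(F')$ of some dimension $e\leq d$ and an injective homomorphism $\iota:S'\rightarrow M$ such that
\begin{itemize}
\item[\rm (i)] $\iota$ and its inverse are Lipschitz;
\item[\rm (ii)] $\iota(S')$ contains $M\cap S[c]$ for some $c\neq0$;
\item[\rm (iii)] $e\geq1$ if $M$ is infinite, and $e<d$ if $M\neq S$.
\end{itemize}
In particular, $D(S')\subseteq D(S)$ and $\delta(M\cap S[c])\leq e\leq\delta(M)$.
\end{prop}

\begin{proof}
For $a\in S$, let $\gp_a\subset R[\![X]\!]$ be the kernel of evaluation at $a$. Put $I=\bigcap_{a\in M}\gp_a$ and $Q=R[\![X]\!]/I$. Then $Q$ is reduced, and the primes $\gp_a$ with $a\in M$ are dense in $\Spec Q$. The regular locus of $Q$ is open and non-empty, so it contains one of them. The automorphisms $f(X)\mapsto f(F(a,X))$, $a\in M$, preserve $I$ and permute these primes transitively. Hence all the rings $Q_{\gp_a}$ are regular of the same dimension $e$.

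If $e=0$, then every $\gp_a$ is a minimal prime of $Q$, so $M$ is finite. The ring $R[\![X]\!]_{\gp_0}$ is regular, with parameters $X_1,\dots,X_d$ and residue field $K$. So if $e=d$, then $I=0$ and $M=S$. This gives (iii).

As $Q_{\gp_0}$ is regular, the ideal $I_{\gp_0}$ is generated by elements $f_1,\dots,f_{d-e}\in I$ with independent linear parts. There is thus an $f_0\in R[\![X]\!]$ with $f_0(0)\neq0$ and $f_0I\subseteq(f_1,\dots,f_{d-e})$. It follows that, near $0$, the set $M$ is the zero set of $f_1,\dots,f_{d-e}$. Let $(u,\psi)$ be a chart, and put
$$
\Phi(Z,Z')=u\big(F(\psi(Z),\psi(Z'))\big).
$$
Because $M$ is a group, the identity $\psi(\Phi(Z,Z'))=F(\psi(Z),\psi(Z'))$ and the axioms of a group law for $\Phi$ hold near $0$. By the identity principle they hold formally. For sufficiently divisible $c_0$, the law $F'=c_0^{-1}\Phi(c_0Z,c_0Z')$ and the series $\iota(Z)=\psi(c_0Z)$ have coefficients in $R$, and $\iota$ maps $S(F')$ into $M$. The inverse of $\iota$ is $x\mapsto u(x)/c_0$, which gives (i). The image of $\iota$ is a neighborhood of $0$ in $M$, which gives (ii).
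\end{proof}

\subsection{Approximation by algebraic elements}

Suppose $s\geq2$. A {\it frame} of $R$ is a triple $(B,y,P)$ such that
\begin{itemize}
\item $B$ is a regular pro-$p$ domain of dimension $s-1$, and $R$ is a finite extension of the power series ring $B[\![y]\!]$;
\item $P\subseteq R$ is a finite $B[y]$-algebra that spans $K$ over $\Frac(B[\![y]\!])$.
\end{itemize}
In the next lemma it is essential that the frame is chosen after the modulus $c$.

\begin{lem}\label{approx}
Suppose that $R$ has characteristic $p$ and $s\geq2$. Let $z_1,\dots,z_r\in K$ and $0\neq c\in R$. There is a frame $(B,y,P)$, with $k\subset B$, such that
\begin{itemize}
\item[\rm (i)] $cR\cap B[y]\neq0$;
\item[\rm (ii)] each set $z_i+cR$ meets $\Frac(P)$.
\end{itemize}
\end{lem}

\begin{proof}
By the Cohen--Gabber theorem \cite{ILO,KS}, $R$ is finite over a subring $R_0=k[\![t_1,\dots,t_s]\!]$ such that $K/\Frac(R_0)$ is separable. Choose a primitive element $\alpha\in R$ for this extension, with minimal polynomial $f\in R_0[T]$. We may enlarge the list of the $z_i$ to include generators of $\m$. We may also replace $c$ by a non-zero multiple, and so assume that $c\in R_0\cap\m^2$. Write $z_i=g_i(\alpha)/b$ with $g_i\in R_0[T]$ and $0\neq b\in R_0$.

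Since $f'(\alpha)\neq0$, Section \ref{calculus} gives a non-zero $c_1\in bcR_0$ with the following property: every monic polynomial over $R_0$ that has the same degree as $f$ and is congruent to $f$ modulo $c_1$ has a root in $\alpha+bcR$.

After a change of variables $t_i\mapsto t_i+t_s^{n_i}$, $i<s$, we may assume that $c_1\notin(t_1,\dots,t_{s-1})$. Put $B=k[\![t_1,\dots,t_{s-1}]\!]$ and $y=t_s$. By Weierstrass preparation, $c_1$ and its divisor $b$ are unit multiples of elements of $B[y]$. This proves (i). Absorbing a unit into the $g_i$, we may assume that $b\in B[y]$.

By Weierstrass division, $R_0=B[y]+c_1R_0$. Choose $\tilde f,\tilde g_i\in B[y][T]$ congruent to $f,g_i$ modulo $c_1$, with $\tilde f$ monic of the same degree as $f$. Let $\tilde\alpha\in\alpha+bcR$ be a root of $\tilde f$, and put $P=B[y][\tilde\alpha]$. Then
$$
\tilde z_i=\tilde g_i(\tilde\alpha)/b\in(z_i+cR)\cap\Frac(P),
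$$
which proves (ii).

It remains to check that $P$ spans $K$. As $c\in\m^2$, some of the $\tilde z_i$ lie in $\m$ and generate it. The $R_0$-algebra generated by these is dense in $R$. It is also finite over $R_0$, hence closed, and so it equals $R$. Therefore $K=\Frac(R_0)[\tilde\alpha]$.
\end{proof}

\subsection{A continuous family of subrings}

\begin{lem}\label{subrings}
Let $(B,y,P)$ be a frame of $R$. There are a constant $C_0$ and closed $B$-submodules $A_\theta\subseteq\m$, for real $\theta\geq0$, which decrease with $\theta$ and satisfy:
\begin{itemize}
\item[\rm (i)] $A_\theta A_\theta\subseteq A_\theta$, and the fraction field of the ring $B+A_\theta$ contains $P$;
\item[\rm (ii)] $A_0$ contains a non-zero ideal of $R$;
\item[\rm (iii)] for $0\leq\theta<\theta'$,
$$
\limsup_{j\rightarrow\infty}\frac{\log\,[A_\theta(j):A_{\theta'}(j)]}{j^s}\leq C_0(\theta'-\theta),
\qquad
\limsup_{j\rightarrow\infty}\frac{\log|A_{\theta'}(j)|}{j^s}\leq\frac{C_0}{\theta'}.
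$$
\end{itemize}
\end{lem}

\begin{proof}
Let $\gb$ be the maximal ideal of $B$, let $q=|B/\gb|$, and choose $w\in\gb\setminus\gb^2$. Let $b_1,\dots,b_t$ generate $P$ as a $B[y]$-module. Choose $\kappa$ so that each product $b_lb_{l'}$ is a $B$-linear combination of the elements $y^ib_{l''}$ with $i\leq\kappa$. Put $e_\theta(i)=\lceil\theta(i+\kappa)\rceil+1$, and let $A_\theta$ be the closed $B$-span of the elements
$$
w^{e_\theta(i)}y^ib_l,\qquad i\geq0,\quad 1\leq l\leq t.
$$

We have $e_\theta(i+i'+\kappa)\leq e_\theta(i)+e_\theta(i')$, so $A_\theta$ is stable under multiplication. Every element of $P$ is carried into $A_\theta$ by a power of $w$. This proves (i).

Next, $A_0=wR_1$, where $R_1=B[\![y]\!]\cdot P$. The ring $R$ is finite over $R_1$ and has the same fraction field. So $R_1$ contains a non-zero ideal of $R$, which proves (ii).

Modulo $\m^j$, only the generators with $i<j$ survive. Hence $A_\theta(j)/A_{\theta'}(j)$ is generated over $B$ by $tj$ elements. Each of these is killed by $\gb^j$ and by $w^a$, where $a=\lceil(\theta'-\theta)(j+\kappa)\rceil$. Since $B/wB$ is regular of dimension $s-2$, we have $\log|B/(w^a,\gb^j)|\leq aj^{s-2}\log q$. This gives the first bound in (iii), with $C_0=t\log q$.

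In $A_{\theta'}(j)$, only the generators with $e_{\theta'}(i)<j$ survive, and there are at most $t(j/\theta'+1)$ of them. As $\log|B/\gb^j|\leq j^{s-1}\log q$, the second bound follows.
\end{proof}

If $F$ is a $d$-dimensional formal group law with coefficients in $B+A_T$, then its formal inverse has coefficients in the same ring. By (i), $A_\theta^{(d)}$ is then a closed subgroup of $S(F)$ for all $\theta\leq T$.

\subsection{Subgroups of semisimple groups}

For a closed $K$-subgroup $\bG\subseteq\GL_n$ and $0\neq c\in\m$, put
$$
U(c)=\bG(K)\cap(1+cM_n(R)).
$$
This is a compact subgroup of $\GL_n(R)$. For a subgroup $\Gamma\subseteq\GL_n(R)$, we write $\Gamma(j)$ for its image modulo $\m^j$.

\begin{prop}\label{family}
Suppose that $R$ is normal of characteristic $p$ and that $s\geq2$. Let $\bG$ be a simply connected semisimple group over $K$. There is a closed embedding $\bG\subseteq\GL_n$ with the following property. For each non-zero $c_0\in\m$ there is a constant $C_1$ such that, for every $T>0$, the group $U(c_0)$ contains a decreasing family of compact subgroups $\Gamma_\theta$, $0\leq\theta\leq T$, satisfying:
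\begin{itemize}
\item[\rm (i)] $\Gamma_0\supseteq U(c_1)$ for some non-zero $c_1\in\m$;
\item[\rm (ii)] for $0\leq\theta<\theta'\leq T$,
$$
\limsup_{j\rightarrow\infty}\frac{\log\,[\Gamma_\theta(j):\Gamma_{\theta'}(j)]}{j^s}\leq C_1(\theta'-\theta),
\qquad
\limsup_{j\rightarrow\infty}\frac{\log|\Gamma_T(j)|}{j^s}\leq\frac{C_1}{T}.
$$
\end{itemize}
\end{prop}

\begin{proof}
We first parametrize the forms of $\bG$. Let $\bG_0$ be the split simply connected group over $\F_p$ of the same type, and let $\bH=\Aut(\bG_0)$, a smooth affine $\F_p$-group. Embed $\bG_0\rtimes\bH$ in some $\GL_n$ over $\F_p$, and let $\bX=\GL_n/\bH$. Let $E$ be a field of characteristic $p$ and let $x\in\bX(E)$. Choose a point $g$ of $\GL_n$ above $x$ over a separable closure of $E$. The group $\bG_x=g\bG_0g^{-1}$ does not depend on $g$, so it is defined over $E$. It is the twist of $\bG_0$ by the $\bH$-torsor lying above $x$, and
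$$
\bG_{hx}=h\bG_xh^{-1}\quad\text{for }h\in\GL_n(E).
$$
By Hilbert's Theorem 90, every $\bH$-torsor over $E$ lies above some $x$. So we may identify $\bG$ with $\bG_x$ for some $x\in\bX(K)$. This is the required embedding.

Next we move $x$ to an algebraic point. Choose an affine open subset $\bX_0$ of $\bX$ containing $x$ and an \'etale map $v:\bX_0\rightarrow{\mathbb A}^r$, both defined over $\F_p$. The orbit map $h\mapsto hx$ is smooth, because $\bH$ is smooth. So $h\mapsto v(hx)$ is smooth at $1$. By Section \ref{calculus} there is a non-zero multiple $c$ of $c_0$ such that every point of $v(x)+(cR)^{(r)}$ equals $v(hx)$ for some $h\in\GL_n(R)$ with $hx\in\bX_0(K)$.

Apply Lemma \ref{approx} to $c$ and the coordinates of $v(x)$. We obtain a frame $(B,y,P)$ with $c_0R\cap B[y]\neq0$, and an $h\in\GL_n(R)$ such that $v(hx)$ has coordinates in $\Frac(P)$. As $v$ is \'etale, the coordinates of $hx$ are algebraic over $\Frac(B[y])$. Multiplying them by a non-zero element of $B[y]$ makes them integral over $B[y]$, and they then lie in the normal ring $R$. Adjoin these multiples to $P$. We still have a frame, and now $\bG'=h\bG h^{-1}$ is defined over $\Frac(P)$. Let $A_\theta$ and $C_0$ be given by Lemma \ref{subrings} for this frame. None of these choices involves $T$.

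Now fix $T$, and let $C=B+A_T$ and $e=\dim\bG$. The group $\bG'$ is defined over $\Frac(C)$. Since $B[y]\subseteq\Frac(C)$ meets $c_0R$ non-trivially, there is a non-zero $a\in C\cap c_0R$. Take $e$ suitable entries of the matrix $\gamma-1$ as coordinates on $\bG'$ at the identity. By Lemma \ref{convergent}(c), the formal inverse $\psi(Z)$ of this coordinate map is convergent over $C$. So is the formal group law $\Phi$ of $\bG'$ in these coordinates. By Lemma \ref{convergent}(a), we can rescale the coordinates by an element of $C$ so that
$$
\Phi\text{ has coefficients in }C\qquad\text{and}\qquad\psi(Z)\in1+aM_n(C[\![Z]\!]).
$$
Then $\chi(z)=h^{-1}\psi(z)h$ is a homomorphism $S(\Phi)\rightarrow U(c_0)$ that respects congruences modulo every $\m^j$. Put $\Gamma_\theta=\chi(A_\theta^{(e)})$.

The bounds in (ii), with $C_1=eC_0$, follow from Lemma \ref{subrings}(iii), since orders and indices do not increase under a homomorphism. Finally, $A_0^{(e)}$ is a neighborhood of $0$ by Lemma \ref{subrings}(ii), and $\psi$ is a rescaled chart. Hence $\Gamma_0$ is a neighborhood of $1$ in $\bG(K)$, which is (i).
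\end{proof}

\subsection{Simple quotients of standard groups}

Let $\bG$ be a simply connected, absolutely almost simple group over a field of characteristic $p\geq5$, and let $\varphi:\bG\rightarrow\bG^\ad$ be its adjoint quotient. Put $\g=\Lie\bG$, $\gz=\ker d\varphi$, and $\bar\g=\g/\gz$. We use the following standard facts (see \cite[\S1]{Pink}):
\begin{itemize}
\item $\bar\g$ is an absolutely irreducible representation of $\bG^\ad$, and $\bG^\ad\rightarrow\GL(\bar\g)$ is a closed embedding;
\item $\bG^\ad$ acts trivially on $\gz$, but on no non-zero quotient of $\g$;
\item $\Lie\bG^\ad$ has no non-zero invariant vector.
\end{itemize}
For $p\geq5$ the map $d\varphi$ is an isomorphism, except in type $A_{n-1}$ with $p\mid n$. In that case the statements concern $\mathfrak{sl}_n$, $\mathfrak{psl}_n$, and $\mathfrak{pgl}_n$.

Since $\ker\varphi$ is central, the commutator $[a,b]=aba^{-1}b^{-1}$ on $\bG$ factors through a morphism
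$$
\langle\ ,\ \rangle:\bG^\ad\times\bG^\ad\rightarrow\bG,\qquad\varphi(\langle a,b\rangle)=[a,b].
$$

For a finite extension $K'/K$, let $(R',\m')$ denote the integral closure of $R$ in $K'$. For groups over $K'$, the subgroups $U(c)$ are formed with respect to $R'$.

\begin{prop}\label{quotient}
Suppose that $R$ has characteristic $p\geq5$ and that $S$ is not soluble. There are a finite extension $K'/K$, a simply connected, absolutely almost simple $K'$-group $\bG$, and a homomorphism $\pi:S\rightarrow\bG^\ad(K')$ whose kernel is a proper Zariski closed subgroup, such that the following hold for every closed embedding $\bG\subseteq\GL_n$.
\begin{itemize}
\item[\rm (i)] Given $0\neq c\in R$, there are a non-zero $c_0\in\m'$, an integer $\kappa\geq1$, and a map $\sigma:U(c_0)\rightarrow S[c]$ such that $\pi\circ\sigma=\varphi$, and such that $\sigma(\gamma)\in S_j$ whenever $\gamma\equiv1\pmod{\m'^{\,\kappa j}}$.
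\item[\rm (ii)] Given $0\neq c_1\in\m'$, we have $\pi([a,b])\in\varphi(U(c_1))$ for all $a,b\in S$ near $0$.
\end{itemize}
\end{prop}

\begin{proof}
Call a power series over $\bK$ {\it bounded} if its coefficients lie in a finitely generated $R$-submodule of $\bK$. Equivalently, it is a finite $\bK$-linear combination of elements of $R[\![X]\!]$. Bounded series can be evaluated on all of $S$. Expanding in a $K$-basis shows that the identity principle applies to them.

{\it Step 1: a simple quotient over $\bK$.}
We begin with the action of $S$ on jets, a device used in \cite{CdS}. For $g\in S$, conjugation by $g$ is given by a tuple of power series $C_g(X)$ without constant term, whose coefficients are power series in $g$ over $R$. So $S$ acts on the free $R$-module $(X)/(X)^m$ through matrices with entries in $R[\![g]\!]$. The kernels of these representations are Zariski closed and decrease with $m$, and their intersection is central. Hence one of these representations, say $\rho$, has central kernel.

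Let $\bL$ be the Zariski closure of $\rho(S)$ over $\bK$. By the identity principle, its coordinate ring embeds in $\bK[\![X]\!]$, so $\bL$ is connected. It is not soluble, because $S$ is not. Therefore $\bL$ maps onto a simple adjoint group $\bG^\ad$ over $\bK$. Using a Chevalley basis, we regard $\bG^\ad\subseteq\GL(\bar\g)$ as a matrix group defined over $\F_p$. We obtain a homomorphism $\pi:S\rightarrow\bG^\ad(\bK)$ with Zariski dense image, whose entries are bounded series. Its kernel is a proper Zariski closed subgroup.

{\it Step 2: removing Frobenius.}
The identity $\pi(F(X,Y))=\pi(X)\pi(Y)$ holds formally. Suppose that the linear part $d\pi$ of $\pi$ vanishes. Differentiating with respect to $Y$ at $Y=0$ shows that all partial derivatives of $\pi(X)$ vanish. The entries of $\pi$ are then the $p$th powers of the entries of a matrix $\pi'$ of power series. These series are bounded, since $R^{1/p}$ is finite over $R$. As $\bG^\ad$ is defined over $\F_p$, the map $\pi'$ is again a homomorphism $S\rightarrow\bG^\ad(\bK)$ with dense image, and it has the same kernel as $\pi$. The order of vanishing of $\pi'-1$ is smaller than that of $\pi-1$. After finitely many such replacements, we have $d\pi\neq0$.

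{\it Step 3: the field of definition.}
Let $\CA\subseteq\End(\bar\g)$ be the $K$-span of $\pi(S)$. It is a finite-dimensional $K$-algebra, and by Burnside's theorem it spans $\End(\bar\g)$ over $\bK$. It is therefore prime, and hence simple. Its center is a finite extension $K'\subset\bK$ of $K$, acting by scalars. The surjection $\CA\otimes_{K'}\bK\rightarrow\End(\bar\g)$ is an isomorphism, because its source is simple.

The Zariski closure of a set of rational points commutes with field extension. So the closure of $\pi(S)$ in the $K'$-group $\GL_1(\CA)$ is a $K'$-form of $\bG^\ad$. From now on $\bG^\ad$ denotes this form, $\bG$ its simply connected cover, and $\g$, $\gz$, $\bar\g$ the corresponding $K'$-spaces. By the identity principle, the coefficients of the series $\pi$ lie in $\CA$, and $\pi(X)$ is a $K'[\![X]\!]$-point of $\bG^\ad$.

The $K$-span of $\pi(S)$ in $\End_{K'}(\bar\g)$ is a copy of $\CA$ and contains the scalars $K'$. It is thus all of $\End_{K'}(\bar\g)$. In particular, the only $\pi(S)$-stable $K$-subspaces of $\bar\g$ are $0$ and $\bar\g$.

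{\it Step 4: a submersion.}
Let $\gh=d\pi(K^{(d)})$. This is a non-zero $K$-subspace of $\Lie\bG^\ad$. It is stable under $\pi(S)$, as one sees by differentiating $\pi(C_g(X))=\pi(g)\pi(X)\pi(g)^{-1}$. For $a\in\bG^\ad(K')$, let $\lambda_a:\Lie\bG^\ad\rightarrow\g$ be the derivative of $b\mapsto\langle a,b\rangle$ at $1$. Then
$$
d\varphi\circ\lambda_a=\Ad(a)-1,\qquad\Ad(b)\circ\lambda_a=\lambda_{bab^{-1}}\circ\Ad(b).
$$
By the second formula, the $K$-subspace $W=\sum_{g\in S}\lambda_{\pi(g)}(\gh)$ of $\g$ is stable under $\pi(S)$. Since $\pi(S)$ is Zariski dense and $\Lie\bG^\ad$ has no invariant vector, the first formula gives $W\not\subseteq\gz$. By Step 3, $W+\gz=\g$. As the action on $\gz$ is trivial, it follows that
$$
W\supseteq\sum_{g\in S}(\Ad\pi(g)-1)W=\sum_{g\in S}(\Ad\pi(g)-1)\g=\g.
$$
The last equality holds because $\g$ has no non-zero trivial quotient. We can therefore choose $g_1,\dots,g_r\in S$ such that the linear part of
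$$
\Psi(x_1,\dots,x_r)=\langle\pi(g_1),\pi(x_1)\rangle\cdots\langle\pi(g_r),\pi(x_r)\rangle
$$
is a surjection $K^{(dr)}\rightarrow\g$.

{\it Step 5: lifting.}
Fix an embedding $\bG\subseteq\GL_n$. Let $u(\gamma)$ be a tuple of entries of $\gamma-1$ that forms a chart of $\bG(K')$ at $1$. Choose a $K$-basis of $K'$ whose $R$-span contains $R'$. Every non-zero element of $R'$ divides a non-zero element of $R$, so this basis identifies the topology of $K'$ with the product topology. In this basis $u\circ\Psi$ is a tuple of series that are convergent over $R$, and its linear part is surjective. Let $\tau=(\tau_1,\dots,\tau_r)$ be a convergent right inverse. For $\gamma\in\bG(K')$ near $1$, the points $\Psi(\tau(u(\gamma)))$ and $\gamma$ are both near $1$ and have the same coordinates, so they are equal. Put
$$
\sigma(\gamma)=[g_1,\tau_1(u(\gamma))]\cdots[g_r,\tau_r(u(\gamma))].
$$
Then $\pi(\sigma(\gamma))=\varphi(\gamma)$.

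Choose $c_0$ so divisible that this holds on $U(c_0)$, that $\tau$ is Lipschitz on $u(U(c_0))$, and that each $\tau_i$ maps this set into $S[c]$. Since $S[c]$ is normal in $S$, the map $\sigma$ takes values in $S[c]$. Some power of $\m'$ lies in $\m R'$, and $\tau(0)=0$. So there is a $\kappa$ such that $\gamma\equiv1\pmod{\m'^{\,\kappa j}}$ implies $\tau_i(u(\gamma))\in S_j$ for all $i$, and hence $\sigma(\gamma)\in S_j$. This proves (i).

Finally, the entries of $\langle\pi(X),\pi(Y)\rangle-1$ are bounded series without constant term. So $\langle\pi(a),\pi(b)\rangle\in U(c_1)$ for $a$ and $b$ near $0$, which proves (ii).
\end{proof}

\section{Combining the ingredients}

We keep the notation of Section \ref{ingredients}. In each proof $S=S(F)$, where $F$ is the $d$-dimensional formal group law of an open standard subgroup of $G$. Thus $\hspec(G)=d^{-1}D(S)$.

\subsection{Proof of Theorem \ref{thmA}}

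By a theorem of Zelmanov \cite{Zel}, every infinite compact group has an infinite abelian subgroup. So $S$ has an infinite maximal abelian subgroup $M$. This subgroup is its own centralizer. It is therefore the zero set of the series $F(a,X)-F(X,a)$, $a\in M$, and so it is Zariski closed. Proposition \ref{zariski} gives $\delta(M)\geq1$, and Corollary \ref{soluble} gives $[0,1]\subseteq D(S)$. Hence $[0,1/d]\subseteq\hspec(G)$.

If $G$ is soluble, then some $S_j$ is soluble. Since $\delta(S_j)=d$, Corollary \ref{soluble} gives $D(S)=[0,d]$. \qed

\subsection{Proof of Theorem \ref{thmB}}

We show by induction on $d$ that $D(S)=[0,d]$ for every $d$-dimensional formal group law over $R$. This is trivial for $d=0$, and it follows from Corollary \ref{soluble} if $S$ is soluble. So suppose that $S$ is not soluble, and let $K'$, $\bG$, and $\pi$ be as in Proposition \ref{quotient}.

Apply Proposition \ref{zariski} to $\ker\pi$. We obtain a standard group $S'$ of dimension $e<d$ with $D(S')\subseteq D(S)$, and a non-zero $c\in R$ such that the closed normal subgroup
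$$
N=\ker\pi\cap S[c]
$$
of $S$ has $\delta(N)\leq e$. By induction, $[0,e]\subseteq D(S)$. It remains to show that $(e,d]\subseteq D(S)$.

The ring $R'$ is normal, of characteristic $p$ and dimension $s\geq2$. We make the following choices, in this order:
\begin{itemize}
\item[(a)] an embedding $\bG\subseteq\GL_n$ as in Proposition \ref{family}, applied over $R'$;
\item[(b)] $c_0$, $\kappa$, and $\sigma$ as in Proposition \ref{quotient}(i), for this embedding and for $c$;
\item[(c)] the constant $C_1$ of Proposition \ref{family} for $c_0$;
\item[(d)] an arbitrary $T>0$, and subgroups $\Gamma_\theta\subseteq U(c_0)$, $0\leq\theta\leq T$, as in Proposition \ref{family}.
\end{itemize}

Since $\pi\circ\sigma=\varphi$ and $\pi$ is injective on $S[c]/N$, the map $\sigma$ induces a homomorphism
$$
\bar\sigma:U(c_0)\rightarrow S[c]/N.
$$
Its composite with the map to $S/NS_j$ factors through reduction modulo $\m'^{\,\kappa j}$. In particular, $\bar\sigma$ is continuous. Let $H_\theta\subseteq S[c]$ be the preimage of $\bar\sigma(\Gamma_\theta)$. It is a closed subgroup of $S$, and
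$$
H_\theta=S[c]\cap\pi^{-1}(\varphi(\Gamma_\theta)).
$$
The groups $H_\theta(j)/N(j)$ are the images of the groups $\Gamma_\theta(\kappa j)$ under a single homomorphism. So for $\theta<\theta'$ we have
$$
[H_\theta(j):H_{\theta'}(j)]\leq[\Gamma_\theta(\kappa j):\Gamma_{\theta'}(\kappa j)],
\qquad
[H_T(j):N(j)]\leq|\Gamma_T(\kappa j)|.
$$
Write $\ell(j)\sim\mu j^s$ with $\mu>0$, and put $C_2=C_1\kappa^s/\mu$. This constant does not depend on $T$. Proposition \ref{family}(ii) now gives
$$
0\leq\delta(H_\theta)-\delta(H_{\theta'})\leq C_2(\theta'-\theta),
\qquad
\delta(H_T)\leq e+C_2/T.
$$
Thus $\delta(H_\theta)$ is a continuous function of $\theta$. By the intermediate value theorem,
$$
[\delta(H_T),\delta(H_0)]\subseteq D(S).
$$

To reach the values above $\delta(H_0)$, recall that $\Gamma_0$ contains some $U(c_1)$. By Proposition \ref{quotient}(ii), there is a non-zero multiple $c'$ of $c$ such that $H_0$ contains all commutators of elements of $S[c']$. Then $H_0\cap S[c']$ is a closed normal subgroup of $S[c']$ with abelian quotient. Since $\delta(H_0\cap S[c'])\leq\delta(H_0)$ and $\delta(S[c'])=d$, Lemma \ref{abelian} gives
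$$
[\delta(H_0),d]\subseteq D(S).
$$

We have shown that $D(S)$ contains every $\beta$ with $e+C_2/T\leq\beta\leq d$. As $T$ is arbitrary, $(e,d]\subseteq D(S)$. This completes the induction. \qed

\subsection{Proof of Theorem \ref{thmC}}

In case (i), Lemma \ref{approx} provides a frame $(B,y,P)$ with $k\subset B$. In case (ii), we take the frame given by $B=\CO[\![t_1,\dots,t_{r-1}]\!]$, $y=t_r$, and $P=B[y]$. In both cases $F$ has coefficients in $B$. So, with $A_\theta$ as in Lemma \ref{subrings}, the set $A_\theta^{(d)}$ is a closed subgroup of $S$ for every $\theta\geq0$. By parts (ii) and (iii) of that lemma, $\delta(A_\theta^{(d)})$ is continuous in $\theta$, equals $d$ at $\theta=0$, and tends to $0$ as $\theta\rightarrow\infty$. The trivial subgroup has dimension $0$, so $D(S)=[0,d]$.

The first congruence subgroup of a Chevalley group over $R$ is a standard group whose law is defined over $\Z$. This gives the last assertion of the theorem. \qed

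\end{document}
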